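\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\ddt}{\frac{d}{dt}}

\title{A short proof of finite-dimensionality of attractors for wave equations with degenerate nonlocal damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tang, Yan, Xu and Zhong proved that the three-dimensional wave equation with a critical nonlinearity and the degenerate damping $(\|\nabla u\|^p+\|u_t\|^p)u_t$ has a global attractor of finite fractal dimension. We give a short, self-contained proof under weaker hypotheses. It consists of energy estimates and one covering argument, which yields the existence of the attractor together with the bound on its dimension. Strichartz estimates, regularity of the attractor and linearization are not needed.

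\medskip
\noindent\textbf{Keywords}: wave equations, degenerate nonlocal damping, global attractors, fractal dimension, dissipation integral.
\end{abstract}

\section{Introduction}

This paper concerns the fractal dimension of the global attractor of the problem
\begin{equation}\label{problem}
\begin{cases}
u_{tt}-\Delta u+(\|\nabla u\|^p+\|u_t\|^p)u_t+f(u)=0 &\text{in }\Omega\times(0,\infty),\\
u=0 &\text{on }\partial\Omega\times(0,\infty),\\
u(0)=u_0,\quad u_t(0)=u_1 &\text{in }\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\mathbb{R}^3$ is a bounded domain, $p\in[1,2]$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. We write $\lambda_1$ for the first Dirichlet eigenvalue of $-\Delta$ and impose the usual growth and dissipativity conditions.

\begin{assum}\label{assum}
The function $f$ belongs to $C^2(\mathbb{R})$, and
\begin{gather}
|f''(s)|\le C(1+|s|),\label{growth}\\
\liminf_{|s|\to\infty}f'(s)>-\lambda_1.\label{dissip}
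\end{gather}
\end{assum}

Attractors of wave equations with non-degenerate damping are treated in \cite{BV,CL,Hale,Temam}. Damping whose strength depends on the energy appears in the flight-structure models of Balakrishnan and Taylor \cite{BT} and in Chueshov's infinite-dimensional version of the Krasovskii system \cite[Section 5.3.3]{Chueshov}. Compact attractors for such damping have been obtained for beams in \cite{GJLN} and for fractional wave equations in \cite{VN}. For subquintic wave equations, Lasiecka, Li and Narciso \cite{LLN} construct a compact attractor and bound its Kolmogorov entropy. Their finite-dimensionality result requires a damping coefficient bounded away from zero.

The coefficient in \eqref{problem} vanishes at the origin of the phase space. Tang, Yan, Xu and Zhong \cite{TYXZ} showed that the attractor is finite-dimensional all the same. Our purpose is to give a simpler proof of their theorem, in the following form.

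\begin{thm}\label{main}
Let Assumption \ref{assum} hold, and suppose that
\begin{equation}\label{origin}
f(0)=0,\qquad f'(0)>-\lambda_1,\qquad f'(s)-f'(0)=O(|s|^p)\quad\text{as }s\to0.
\end{equation}
Then Problem \eqref{problem} has a global attractor in $H_0^1(\Omega)\times L^2(\Omega)$, and its fractal dimension is finite.
\end{thm}

This contains \cite[Theorem 1.2]{TYXZ}, which assumes that $\partial\Omega$ is smooth, $1<p<2$, $f'(0)>-(1-\frac p4)\lambda_1$ and $f'(s)-f'(0)=o(|s|^p)$. (All our references to \cite{TYXZ} are to its arXiv version.) Its authors expected that their conditions at the origin could be relaxed. They also prove that the attractor exists under Assumption \ref{assum} alone, and that it has extra regularity. We neither use nor reprove those two results.

The standard dimension bounds, by volume contraction \cite{Temam} or by quasi-stability \cite{Chueshov,CL}, need the flow to contract up to a compact error. This fails for \eqref{problem}, whose linearization at the origin is an undamped wave equation. In other problems degeneracy does produce attractors of infinite dimension; see \cite{EZ} for porous medium equations and \cite{ZN} for $p$-Laplacian equations.

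We keep the geometric idea of \cite{TYXZ}: solutions near the origin decay like $t^{-1/p}$, and the part of the attractor near the origin is swept out by the part away from it. In \cite{TYXZ} this idea is carried out in several stages. The attractor is constructed by an absorbing-set estimate, a decomposition of solutions and Strichartz estimates. It is shown to be bounded in $H^{9/7}\times H^{2/7}$, which gives H\"older continuity in time. The semigroup is then shown to be differentiable, and its derivative is bounded uniformly in time near the origin and split into a contraction and a compact operator elsewhere.

Three observations let us dispense with these stages, and they also give the plan of the paper. First, near the origin it is enough that solutions separate at most \emph{polynomially} in time. In Section \ref{sec_wp} we note that the Lipschitz constant of the nonlinear terms is of the order of the $p$-th power of the size of the solutions. By the decay estimate of Section \ref{sec_decay} this is $O(1/t)$, so polynomial separation follows directly from Gronwall's lemma.

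Second, the covering can be done in discrete time, and on a whole sublevel set of the energy instead of on the attractor. This is the content of Section \ref{sec_cover}. Discrete time removes the need for continuity estimates in $t$, and hence for regularity. Covering a sublevel set removes the need for a separate proof of asymptotic compactness.

Third, away from the origin the critical source and the nonlocal coefficient produce errors of the same form in the estimate for a difference of solutions, and the dissipation integral controls both. In Section \ref{sec_fd} we prove this estimate and complete the proof. The use of the dissipation integral against critical terms is a known device, which we take from Chueshov and Lasiecka \cite{CL}; see also \cite{BV}. The passage from such an estimate to a covering goes back to Ladyzhenskaya \cite{Lad} and, in the form used here, to \cite{MP,CL}.

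We write $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$ and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. Elements of $X=H_0^1(\Omega)\times L^2(\Omega)$ are denoted by $U=(u,u_t)$ and $V=(v,v_t)$, and their difference $U-V$ by $Z=(z,z_t)$. We put $F(s)=\int_0^sf$ and
\[
\|U\|_X^2=\|\nabla u\|^2+\|u_t\|^2,\qquad a(U)=\|\nabla u\|^p+\|u_t\|^p,\qquad E(U)=\frac12\|U\|_X^2+\int_\Omega F(u)\,dx.
\]
The positive constants $c$ and $C$ may change from line to line. The hypotheses of Theorem \ref{main} are in force from now on.

\section{Well-posedness and energy}\label{sec_wp}

Set $\lambda=f'(0)$, $g(s)=f(s)-\lambda s$ and $h(U)=a(U)u_t+g(u)$. The equation becomes
\begin{equation}\label{semilinear}
u_{tt}-\Delta u+\lambda u=-h(U).
\end{equation}
Since $1\le p\le2$, we have
\begin{equation}\label{a_bounds}
\|U\|_X^p\le a(U)\le2\|U\|_X^p,\qquad |a(U)-a(V)|\le4(\|U\|_X+\|V\|_X)^{p-1}\|Z\|_X.
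\end{equation}

\begin{lemma}\label{lem_h}
On each bounded subset of $X$,
\begin{equation}\label{h_lip}
\|h(U)-h(V)\|\le C(\|U\|_X+\|V\|_X)^p\|Z\|_X.
\end{equation}
\end{lemma}

\begin{proof}
For the damping term, apply \eqref{a_bounds} to $a(U)u_t-a(V)v_t=a(U)z_t+(a(U)-a(V))v_t$. By \eqref{growth} and \eqref{origin}, $|g'(s)|\le C(|s|^p+s^2)$ on $\mathbb{R}$. As $3p\le6$ and $H_0^1(\Omega)\subset L^6(\Omega)$, on bounded sets we get
\[
\|g(u)-g(v)\|\le C\big\||u|^p+|v|^p+u^2+v^2\big\|_3\|z\|_6\le C(\|\nabla u\|+\|\nabla v\|)^p\|\nabla z\|.\qedhere
\]
\end{proof}

Because $\lambda>-\lambda_1$, the norm $(\|U\|_X^2+\lambda\|u\|^2)^{1/2}$ is equivalent to $\|U\|_X$. The equation $u_{tt}-\Delta u+\lambda u=0$ generates a group $G(t)$ on $X$ that preserves this norm. By a \emph{solution} of \eqref{problem} we mean a continuous $X$-valued function satisfying Duhamel's formula
\begin{equation}\label{duhamel}
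U(t)=G(t)U(0)-\int_0^tG(t-s)\begin{pmatrix}0\\ h(U(s))\end{pmatrix}ds.
\end{equation}
The generalized solutions of \cite{TYXZ} are uniform limits of strong solutions, so they satisfy \eqref{duhamel}. By the uniqueness below, we are therefore studying the same semigroup.

We shall use the following rules. If $v,w\in C([0,T];H_0^1(\Omega))\cap C^1([0,T];L^2(\Omega))$, then
\begin{equation}\label{chain}
\ddt\int_\Omega F(v)\,dx=(f(v),v_t),\qquad \ddt(f(v),w)=(f(v),w_t)+(f'(v)w,v_t).
\end{equation}
If moreover $w_{tt}-\Delta w=\varphi\in C([0,T];L^2(\Omega))$, then
\begin{equation}\label{mult}
\frac12\ddt\big(\|\nabla w\|^2+\|w_t\|^2\big)=(\varphi,w_t),\qquad \ddt(w,w_t)=\|w_t\|^2-\|\nabla w\|^2+(\varphi,w).
\end{equation}
To verify them, project $v$, $w$ and $\varphi$ onto the first $n$ Dirichlet eigenfunctions, integrate in time and let $n\to\infty$. The limit is justified because, by \eqref{growth}, $f(v)$ and $f'(v)w$ depend continuously in $L^2(\Omega)$ on $v,w\in H_0^1(\Omega)$.

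Finally, \eqref{dissip} provides $\ell\ge0$ and $\mu\in(0,\lambda_1)$ such that, for all $s\in\mathbb{R}$,
\begin{equation}\label{f_lower}
f'(s)\ge-\ell,\qquad f(s)s\ge-\mu s^2-C,\qquad F(s)\ge-\frac\mu2s^2-C.
\end{equation}

\begin{thm}\label{thm_wp}
Problem \eqref{problem} has a unique global solution $U(t)=S(t)U_0$ for each $U_0\in X$, and
\begin{equation}\label{energy}
\ddt E(U)=-a(U)\|u_t\|^2.
\end{equation}
The sets $B_R=\{U\in X:E(U)\le R\}$, $R\ge0$, are closed, bounded and forward invariant, and every bounded set lies in one of them. Two solutions starting in $B_R$ satisfy
\begin{equation}\label{gronwall}
\|Z(t)\|_X\le C\|Z(0)\|_X\exp\Big(C\int_0^t(\|U\|_X+\|V\|_X)^p\,ds\Big),
\end{equation}
where $C$ depends on $R$ but not on $t$.
\end{thm}

\begin{proof}
Since $h$ is Lipschitz on bounded sets, the contraction principle gives a unique local solution of \eqref{duhamel}, which continues as long as it stays bounded \cite[Chapter 6, Theorem 1.4]{Pazy}. Identity \eqref{energy} follows from \eqref{chain} and \eqref{mult}. The functional $E$ is continuous and bounded on bounded sets, and $E(U)\ge c\|U\|_X^2-C$ by \eqref{f_lower}. This gives global existence and the properties of $B_R$. For \eqref{gronwall}, subtract the formulas \eqref{duhamel} for $U$ and $V$, and apply \eqref{h_lip} and Gronwall's lemma.
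\end{proof}

\section{Decay and stability}\label{sec_decay}

In this section we study the flow near the origin. The proof of Lemma \ref{lem_h} with $v=0$ gives $\|g(u)\|\le C\|\nabla u\|^{1+p}$ for $\|\nabla u\|\le1$. Hence both $(f(u),u)$ and $2\int_\Omega F(u)\,dx$ equal $\lambda\|u\|^2+O(\|\nabla u\|^{2+p})$. Since $\lambda>-\lambda_1$, there are $r,c_0>0$ such that, for $\|U\|_X\le r$,
\begin{equation}\label{local}
c_0\|U\|_X^2\le E(U)\le C\|U\|_X^2,\qquad \|\nabla u\|^2+(f(u),u)\ge c_0\|\nabla u\|^2.
\end{equation}
Define
\[
W=\{U\in X:\ \|U\|_X<r,\ E(U)<c_0r^2\}.
\]
A solution starting in $W$ cannot reach the sphere $\|U\|_X=r$, on which $E\ge c_0r^2$. Thus $W$ is forward invariant. It is also a neighbourhood of $0$, so there is $\delta>0$ with
\begin{equation}\label{nondeg}
a(U)\ge\delta\qquad\text{for all }U\notin W.
\end{equation}

The decay rate in the next lemma is that of \cite[Lemma 3.6]{TYXZ}. We obtain it by a variant of the perturbed energy method \cite{HZ}.

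\begin{lemma}\label{lem_well}
There are $C,\kappa>0$ such that any two solutions starting in $W$ satisfy, for all $t\ge0$,
\begin{align}
\|U(t)\|_X&\le C(1+t)^{-1/p},\label{decay}\\
\|Z(t)\|_X&\le C(1+t)^\kappa\|Z(0)\|_X.\label{poly}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{decay} we may assume $U(t)\ne0$, so that $E=E(U)>0$ on $[0,t]$. By \eqref{mult}, \eqref{local} and Young's inequality,
\[
\ddt(u,u_t)=\|u_t\|^2-\|\nabla u\|^2-(f(u),u)-a(U)(u,u_t)\le C\|u_t\|^2-cE.
\]
The quotient $\psi=(u,u_t)/E$ is bounded by \eqref{local}, and $cE^{p/2}\le a(U)\le C$ on $W$. So \eqref{energy} gives
\begin{align*}
\psi'&=\frac1E\,\ddt(u,u_t)+\psi\,a(U)\frac{\|u_t\|^2}{E}\le-c+C\frac{\|u_t\|^2}{E},\\
(E^{-p/2})'&=\frac p2\,\frac{a(U)}{E^{p/2}}\,\frac{\|u_t\|^2}{E}\ge c\,\frac{\|u_t\|^2}{E}.
\end{align*}
Therefore $\psi'\le-c+C(E^{-p/2})'$, and integration yields $ct\le C+CE(U(t))^{-p/2}$. As $E$ is bounded above on $W$, we obtain $1+t\le CE(U(t))^{-p/2}\le C\|U(t)\|_X^{-p}$, which is \eqref{decay}.

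By \eqref{decay}, the integral in \eqref{gronwall} is at most $C\ln(1+t)$. This proves \eqref{poly}.
\end{proof}

\section{Covering estimates}\label{sec_cover}

\begin{Def}
For a subset $A$ of a metric space, let $N(A,\epsilon)$ be the least number of closed balls of radius $\epsilon$, centred in $A$, that cover $A$. The fractal dimension of $A$ is
\[
d_B(A)=\limsup_{\epsilon\to0}\frac{\ln N(A,\epsilon)}{\ln(1/\epsilon)}.
\]
\end{Def}

The following result plays the role of \cite[Theorem 4.3]{TYXZ}. It allows the Lipschitz constants to grow, and it does not presuppose an attractor.

\begin{thm}\label{thm_cover}
Let $B$ be a bounded metric space, $\Phi:B\to B$ a Lipschitz map, and $D\subset B$ a set with $\Phi(D)\subset D$. Suppose that there are $C,\alpha,\kappa>0$ and an integer $M\ge1$ with the following properties.
\begin{itemize}
\item[(i)] For each $k\ge1$, the set $\Phi^k(D)$ has diameter at most $Ck^{-\alpha}$, and $\Phi^k$ has Lipschitz constant at most $Ck^\kappa$ on $D$.
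\item[(ii)] If $d>0$ and $Y\subset B$ has diameter at most $d$, then $\Phi(Y)\setminus D$ is a union of at most $M$ sets of diameter at most $d/2$.
\end{itemize}
Put $\nu=1+(\kappa+\alpha)\log_2M$. Then there is $C'$ such that, for each integer $m\ge1$, some iterate $\Phi^j(B)$ is covered by at most $C'm^\nu$ sets of diameter at most $C'm^{-\alpha}$. In particular, $d_B(A)\le\nu/\alpha$ whenever $A\subset B$ and $\Phi(A)=A$.
\end{thm}

\begin{proof}
Let $Y_n=\Phi^n(B)\setminus D$. Since $D$ is forward invariant, $Y_{n+1}\subset\Phi(Y_n)\setminus D$. By (ii) and induction, $Y_n$ is a union of at most $M^n$ sets of diameter at most $C2^{-n}$. We claim that
\begin{equation}\label{three}
\Phi^{m+n}(B)\subset\Phi^m(D)\ \cup\ Y_n\ \cup\ \bigcup_{k=0}^{m-1}\Phi^k\big(D\cap\Phi(Y_n)\big).
\end{equation}
Indeed, let $x=\Phi^m(y)$ with $y\in\Phi^n(B)$, and note that all iterates of $y$ lie in $\Phi^n(B)$. If $y\in D$, then $x\in\Phi^m(D)$. If $x\notin D$, then $x\in Y_n$. Otherwise there is a first $i\in\{1,\dots,m\}$ with $\Phi^i(y)\in D$. Then $\Phi^{i-1}(y)\in Y_n$, and so $x\in\Phi^{m-i}(D\cap\Phi(Y_n))$.

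By (i), the first set on the right of \eqref{three} has diameter at most $Cm^{-\alpha}$. By (i) and the Lipschitz continuity of $\Phi$, each of the other $m+1$ sets is a union of at most $M^n$ sets of diameter at most $Cm^\kappa2^{-n}$. Choose $n=\lceil(\kappa+\alpha)\log_2m\rceil$. Then all these diameters are at most $Cm^{-\alpha}$, and the number of sets is at most $1+(m+1)M^n\le3Mm^\nu$.

Finally, an invariant set $A$ lies in every $\Phi^j(B)$. Taking $m=\lceil(C'/\epsilon)^{1/\alpha}\rceil$, we find $N(A,\epsilon)\le C\epsilon^{-\nu/\alpha}$ for $\epsilon\le1$.
\end{proof}

\section{Finite dimensionality}\label{sec_fd}

We now verify condition (ii) of Theorem \ref{thm_cover} for Problem \eqref{problem}.

\begin{lemma}\label{lem_squeeze}
For each $R\ge0$ there are $T>0$ and an integer $M\ge1$ with the following property. If $d>0$ and $Y\subset B_R$ has diameter at most $d$, then $S(T)Y\setminus W$ is a union of at most $M$ sets of diameter at most $d/2$.
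\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $T>0$, and let $U,V$ be solutions starting in $B_R$ with $U(T),V(T)\notin W$. We show that
\begin{equation}\label{quasi}
\|Z(T)\|_X^2\le C_1e^{-\gamma T}\|Z(0)\|_X^2+C_1\int_0^T\|z\|^2\,dt,
\end{equation}
where $C_1,\gamma>0$, like all constants in this step, depend on $R$ but not on $T$.

Since $W$ is forward invariant, both solutions stay outside $W$ on $[0,T]$. By \eqref{nondeg} and \eqref{energy},
\begin{equation}\label{integral}
a(U)\ge\delta\quad\text{on }[0,T],\qquad \int_0^T\|v_t\|^2\,dt\le\frac{E(V(0))-E(V(T))}{\delta}\le C.
\end{equation}
The difference $z$ solves
\[
z_{tt}-\Delta z=-a(U)z_t-(a(U)-a(V))v_t-(f(u)-f(v)).
\]
Introduce the Taylor remainders
\[
P=\int_\Omega\big(F(u)-F(v)-f(v)z\big)\,dx,\qquad Q=f(u)-f(v)-f'(v)z.
\]
By \eqref{growth} and \eqref{f_lower},
\[
-\frac\ell2\|z\|^2\le P\le C\|\nabla z\|^2,\qquad \|Q\|\le C\big\|1+|u|+|v|\big\|_6\|z\|_6^2\le C\|\nabla z\|^2.
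\]
By \eqref{chain}, $P'=(f(u)-f(v),z_t)+(Q,v_t)$. Hence \eqref{mult} and \eqref{a_bounds} give
\begin{align*}
\ddt\Big(\frac12\|Z\|_X^2+P\Big)&=-a(U)\|z_t\|^2-(a(U)-a(V))(v_t,z_t)+(Q,v_t)\\
&\le-\delta\|z_t\|^2+C\|v_t\|\|Z\|_X^2.
\end{align*}
Moreover $\|z_{tt}-\Delta z\|\le C\|Z\|_X$ by \eqref{semilinear} and \eqref{h_lip}, so \eqref{mult} also gives
\[
\ddt(z,z_t)\le\|z_t\|^2-\|\nabla z\|^2+C\|z\|\|Z\|_X.
\]
Now put $\epsilon=\frac12\min\{\delta,\sqrt{\lambda_1}\}$ and
\[
\Lambda=\frac12\|Z\|_X^2+P+\frac\ell2\|z\|^2+\epsilon(z,z_t),
\]
so that $\frac14\|Z\|_X^2\le\Lambda\le C\|Z\|_X^2$. The last two differential inequalities and Young's inequality yield, for some $\gamma>0$,
\[
\Lambda'\le-\epsilon\|Z\|_X^2+C\big(\|v_t\|\|Z\|_X+\|z\|\big)\|Z\|_X\le\big(-\gamma+C\|v_t\|^2\big)\Lambda+C\|z\|^2.
\]
Gronwall's lemma and \eqref{integral} prove \eqref{quasi}.

\textbf{Step 2.} Fix $T$ with $C_1e^{-\gamma T}\le\frac18$. Discard the points of $Y$ that $S(T)$ maps into $W$. If any remain, let $u^*$ be the solution starting at one of them. By \eqref{gronwall}, as $u$ ranges over the solutions starting in $Y$, the functions $(u-u^*)/d$ stay in a ball of
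\[
L^2(0,T;H_0^1(\Omega))\cap H^1(0,T;L^2(\Omega))
\]
whose radius depends only on $R$ and $T$. This ball is totally bounded in $L^2(\Omega\times(0,T))$, by Rellich's theorem applied after extension by zero to a cube containing $\Omega$. So it is a union of $M$ sets of $L^2$-diameter at most $(8C_1)^{-1/2}$, with $M$ independent of $Y$ and $d$. Divide $Y$ into $M$ subsets accordingly. For two solutions starting in the same subset, \eqref{quasi} gives
\[
\|Z(T)\|_X^2\le\frac{d^2}8+\frac{d^2}8=\Big(\frac d2\Big)^2.\qedhere
\]
\end{proof}

Recall that the global attractor is the compact set $\A$ that satisfies $S(t)\A=\A$ for all $t\ge0$ and attracts every bounded set. We construct it by the standard argument for gradient systems \cite{Hale}.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $R\ge0$ and take $T$ from Lemma \ref{lem_squeeze}. We apply Theorem \ref{thm_cover} with
\[
B=B_R,\qquad \Phi=S(T),\qquad D=W\cap B_R,\qquad \alpha=1/p.
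\]
The map $\Phi$ is Lipschitz by \eqref{gronwall}, condition (i) follows from Lemma \ref{lem_well}, and condition (ii) is Lemma \ref{lem_squeeze}.

The sets $S(t)B_R$ decrease with $t$. So, for each $\epsilon>0$, they are all eventually contained in one finite union of sets of diameter at most $\epsilon$. Consequently every sequence $S(t_k)U_k$ with $U_k\in B_R$ and $t_k\to\infty$ has a convergent subsequence. The set of all such limits,
\[
\A_R=\bigcap_{t\ge0}\overline{S(t)B_R}\subset B_R,
\]
therefore attracts $B_R$. It is closed and totally bounded, hence compact. It is also invariant: $S(t)\A_R\subset\A_R$ by continuity, and if $U=\lim S(t_k)U_k$, then any subsequential limit of $S(t_k-t)U_k$ is a preimage of $U$ in $\A_R$. The last assertion of Theorem \ref{thm_cover} now gives $d_B(\A_R)<\infty$.

It remains to find one $\A_R$ that attracts all bounded sets. An equilibrium $(u,0)$ satisfies $\|\nabla u\|^2=-(f(u),u)\le\mu\|u\|^2+C$ by \eqref{f_lower}. So the equilibria form a bounded set, and they all lie in some $B_{R_0}$. Let $R\ge R_0$. By compactness and invariance, $E$ attains its maximum over $\A_R$ at a point $S(1)U_0$ with $U_0\in\A_R$. Since $E$ is nonincreasing along solutions, it is constant along the solution from $U_0$ on $[0,1]$. By \eqref{energy}, $\|u_t\|^{p+2}\le a(U)\|u_t\|^2=0$ there, so $S(1)U_0=U_0$ is an equilibrium. Thus $\A_R\subset B_{R_0}$, and invariance gives $\A_R\subset\A_{R_0}$.

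Hence $\A_{R_0}$ attracts every $B_R$, and with them every bounded set. It is the global attractor, and its fractal dimension is finite.
\end{proof}

\begin{remark}
The last condition in \eqref{origin} is used to obtain the power $p$ in \eqref{h_lip}. It holds automatically when $p=1$. If $p>1$ and $f''(0)\ne0$, a case also excluded in \cite{TYXZ}, Gronwall's lemma gives only the factor $\exp(Ct^{1-1/p})$ in \eqref{poly}, and our argument does not decide whether the dimension is finite.
\end{remark}

\end{document}
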